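\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Occupation times of sets of infinite measure]{An elementary proof of the limit theorem for occupation times of barely infinite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aaronson, Thaler and Zweim\"uller showed that the occupation times of a barely infinite component of an infinite measure preserving system have a Mittag-Leffler limit law if the excursions are c.f.-mixing. We give a short self-contained proof. It rests on a one-step recursion for Laplace transforms and on the monotonicity of occupation times. It uses neither the Darling-Kac theorem nor any other limit theorem for mixing processes. A separate section gives a direct proof of their companion result on ratios of occupation times. Both results are applied to interval maps with indifferent fixed points.

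\smallskip
2020 Mathematics Subject Classification: 37A40, 37E05, 60F05

\smallskip
Keywords: infinite invariant measure, occupation times, Mittag-Leffler law, continued-fraction mixing, indifferent fixed points
\end{abstract}

\maketitle

\section{Introduction}

Consider a conservative ergodic measure preserving transformation (c.e.m.p.t.) $T$ of an infinite, $\sigma$-finite measure space $(X,\mathcal{A},\mu)$, and write $\bS_n(E):=\sum_{k=0}^{n-1}1_E\circ T^k$. The main theorem of Aaronson, Thaler and Zweim\"uller \cite{ATZ} extends the Darling-Kac limit law for $\bS_n(E)$ to certain sets with $\mu(E)=\infty$. It is theorem \ref{T_main} below, and our purpose is to prove it from first principles. Theorems are numbered as in \cite{ATZ}.

The motivating examples are maps $T:[0,1]\to[0,1]$ such that, for some $z\in(0,1)$:
\begin{enumerate}
\item[(1)] $T$ maps each of $(0,z)$ and $(z,1)$ diffeomorphically onto $(0,1)$, and both branches are $\mathcal{C}^2$ up to the endpoints;
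\item[(2)] $T'(0)=T'(1)=1$, while $T'>1$ elsewhere, including both sides of $z$;
\item[(3)] $T$ is convex near $0$ and concave near $1$.
\end{enumerate}
By \cite{T1}, \cite{T2}, such a map is a c.e.m.p.t. for a measure $\mu$ whose density $h$ w.r.t. Lebesgue measure $\lambda$ is positive and continuous on $(0,1)$. Every neighbourhood of $0$ or $1$ has infinite measure. Let $v_0,v_1$ be the left and right inverse branches, extended to $[0,1]$, and put $\theta^{\pm}:=1/T'(z^{\pm})$,
\[
r_0(x):=Tx-x,\quad r_1(x):=1-x-T(1-x),\quad x_k:=v_0^k(1),\quad y_k:=1-v_1^k(0).
\]

\medskip
\textbf{Return times and dynamical separation.} For $0<\mu(M)<\infty$ let $\varphi_M$ be the first return time of $M$, and $T_M:=T^{\varphi_M}$ the induced map. We use two basic facts (section 1.5 of \cite{A0}): $T_M$ preserves $\mu|_M$, and Kac's formula holds in the form
\begin{equation}\label{kac}
\int_M \bS_{\varphi_M}(F)\,d\mu=\mu(F)\qquad\text{for all }F\in\mathcal{A}.
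\end{equation}
A set $Y$ \emph{dynamically separates} two disjoint sets if every orbit segment leading from one of them to the other meets $Y$.

\medskip
\textbf{Distributional convergence.} We write $R_n\overset{\nu}{\Longrightarrow}R$ for convergence in law under the probability $\nu$, and $R_n\overset{\mathcal{L}(\mu)}{\Longrightarrow}R$ if this holds for every probability $\nu\ll\mu$. The class of functions or sequences regularly varying of index $\rho$ at infinity is $\cR_\rho$. For $\alpha\in(0,1]$ let $\cG_\alpha>0$ be a random variable with $\E[e^{-s\cG_\alpha}]=e^{-s^\alpha}$. Then $\cY_\alpha:=\Gamma(1+\alpha)\,\cG_\alpha^{-\alpha}$ has the normalized Mittag-Leffler law of order $\alpha$. In particular $\cG_1=\cY_1=1$.

\begin{theorem}[Mittag-Leffler limits for barely infinite cusps, \cite{ATZ}]\label{T_cusp}
Let $T$ satisfy (1)--(3), with $r_0$ and $r_1$ regularly varying at $0^+$ of indices $1+p_0\geq2$ and $2$. Put $\alpha:=1/p_0$, $\widetilde a(n):=n/(\theta^-\sum_{k<n}y_k)$, and
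\[
c(n):=\widetilde a^{-1}\left(\frac{n}{\Gamma(2-\alpha)\Gamma(1+\alpha)\sum_{k<n}(\theta^+x_k+\theta^-y_k)}\right),
\]
where $\widetilde a^{-1}$ is an asymptotic inverse. Then $c\in\cR_\alpha$, and $\bS_n(E)/c(n)\overset{\mathcal{L}(\mu)}{\Longrightarrow}\cY_\alpha$ whenever $\mu(E\triangle(z,1))<\infty$.
\end{theorem}

\textbf{Earlier work and the present proof.} The argument of \cite{ATZ} applies the Darling-Kac theorem both to $T$ and to a map induced on a set of infinite measure, and joins the two limits by a random time change. It draws on four results from chapter 3 of \cite{A0}: c.f.-mixing returns yield Darling-Kac sets; such sets have minimal wandering rate; the asymptotic renewal equation; and the Darling-Kac theorem itself, which is proved by the method of moments and Karamata's Tauberian theorem. The moment method was developed further in \cite{TZ}. Sera \cite{Se} works with the excursions, as we shall, but starts from a functional stable limit theorem. He assumes $\alpha<1$ and exponential mixing, and in his normalization a barely infinite component has limit $0$.

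We use none of these results. A recursion shows that the Laplace transform of a sum of excursion lengths is asymptotically that of independent summands. We then stop the orbit after a \emph{deterministic} number of excursions and compare with time $n$. Apart from (\ref{kac}), the only tools are the continuity theorem for Laplace transforms and weak$^*$ compactness in $L_\infty$. The whole proof is in section \ref{S_main}, and it needs only one of the two mixing hypotheses of \cite{ATZ}.

The recursion is adapted from the theory of hitting times, where Hirata, Saussol and Vaienti \cite{HSV} use it for indicator functions. The limit law for sums which we derive from it (lemma \ref{L_sums}) is known, see \cite{Da}, \cite{Sa}, \cite{A1}, \cite{AZ}, and \cite{Sz} for $\alpha=1$. The passage to arbitrary initial distributions is the compactness principle of Eagleson \cite{Ea} and Aaronson (section 3.6 of \cite{A0}). We include its short proof.

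\medskip
\textbf{Pointwise behaviour.} The other result of \cite{ATZ} also has a direct proof, given in section \ref{S_as}. For interval maps it reads as follows.

\begin{theorem}[Ratios of cusp visits, \cite{ATZ}]\label{T_cuspratio}
Let $T$ satisfy (1)--(3), let $\delta_0,\delta_1\in(0,1)$, and put $Q_n:=\bS_n([0,\delta_0))/\bS_n((1-\delta_1,1])$.
\begin{enumerate}
\item[a)] We have $\varliminf Q_n=0$ a.e. or $\varlimsup Q_n=\infty$ a.e.
\item[b)] If $r_0=O(r_1)$ at $0^+$, then $\varlimsup Q_n=\infty$ a.e. If $r_0\asymp r_1$, then also $\varliminf Q_n=0$ a.e.
\item[c)] If each $r_i$ is regularly varying at $0^+$ of index $1+p_i$, with $p_1>p_0>1$, then $Q_n\to0$ a.e.
\end{enumerate}
\end{theorem}

\section{The distributional limit theorem for barely infinite components}\label{S_main}

Let $S$ preserve a probability $P$ on $\Omega$, with expectation $\E$, and let $\gamma$ be a partition of $\Omega$. Put $\cF_k:=\sigma(S^{-j}\gamma:0\leq j<k)$ for $k\leq\infty$. The partition is \emph{continued-fraction (c.f.)-mixing} if there are finite numbers $\psi(n)\searrow0$ such that
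\begin{equation}\label{mix}
e^{-\psi(n)}\,\E[V]\,\E[W]\leq\E[V\cdot W\circ S^{k+n-1}]\leq e^{\psi(n)}\,\E[V]\,\E[W]
\end{equation}
whenever $k,n\geq1$, $V\geq0$ is $\cF_k$-measurable, and $W\geq0$ is $\cF_\infty$-measurable. (The usual formulation for indicators is equivalent, by monotone convergence.) We write $C:=e^{\psi(1)}$, and for $f:\Omega\to[0,\infty)$,
\[
f_m:=\sum_{j=0}^{m-1}f\circ S^j,\qquad L_f(t):=\E[f\wedge t].
\]

\begin{theorem}[Mittag-Leffler limits for barely infinite components]\label{T_main}
Let $T$ be a c.e.m.p.t. of $(X,\mathcal{A},\mu)$, where $X$ is the disjoint union of sets $A,B$ of infinite measure. Put $Y_A:=B\cap T^{-1}A$ and $Y_B:=A\cap T^{-1}B$, and suppose that $Y:=Y_A\cup Y_B$ has finite measure. Then $A$ and $B$ are dynamically separated by $Y$, and $T_Y$ interchanges $Y_A$ and $Y_B$.

Suppose further that $\varphi_Y$ and $\varphi_Y\circ T_Y$, restricted to $Y_A$, are measurable w.r.t. a c.f.-mixing partition for $T_Y^2|_{Y_A}$. Let
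\[
L_A(t):=\int_{Y_A}(\varphi_Y\wedge t)\,d\mu,\qquad L_B(t):=\int_{Y_B}(\varphi_Y\wedge t)\,d\mu,\qquad a_B(t):=\frac{t}{L_B(t)}.
\]
If $L_A\in\cR_{1-\alpha}$ with $\alpha\in(0,1]$, and $L_B\in\cR_0$, then
\[
\frac{\bS_n(E)}{c(n)}\overset{\mathcal{L}(\mu)}{\Longrightarrow}\cY_\alpha\qquad\text{for all }E\in\mathcal{A}\text{ with }\mu(E\triangle B)<\infty.
\]
Here $c:=a_B^{-1}\circ a\in\cR_\alpha$, with $a_B^{-1}$ an asymptotic inverse of $a_B$, and
\[
a(t):=\frac{1}{\Gamma(2-\alpha)\Gamma(1+\alpha)}\,\frac{t}{L_A(t)+L_B(t)}.
\]
\end{theorem}

\begin{remark}
In \cite{ATZ}, $Y_A$, $Y_B$ and $\varphi_Y$ are measurable w.r.t. a partition $\gamma$ such that $\gamma\vee T_Y^{-1}\gamma$ is c.f.-mixing for $T_Y^2$ on both $Y_A$ and $Y_B$. The restriction of $\gamma\vee T_Y^{-1}\gamma$ to $Y_A$ then satisfies our hypothesis.
\end{remark}

We prepare the proof with two lemmas, in which $\gamma$ is c.f.-mixing for $S$.

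\begin{lemma}[Products of factors close to one]\label{L_prod}
Let $g:\Omega\to[0,1]$ be $\gamma$-measurable, and $p:=\E[g]$. For all $m\geq0$ and $k\geq1$,
\[
\Bigl|\,\E\Bigl[\prod_{j=0}^{m-1}(1-g\circ S^j)\Bigr]-(1-p)^m\Bigr|\leq\delta:=e^{\psi(k)}-1+2Ckp.
\]
\end{lemma}

\begin{proof}
Call the product $F_m$, and let $u_m:=\E[F_m]$. Since $F_{m+1}=(1-g)\cdot F_m\circ S$,
\[
u_{m+1}=u_m-\E[g\cdot F_m\circ S].
\]
Shifting the product once exchanges a single factor, so
\[
|F_m\circ S^i-F_m\circ S^{i+1}|\leq g\circ S^i+g\circ S^{i+m}.
\]
By (\ref{mix}), $\E[g\cdot g\circ S^j]\leq Cp^2$ for $j\geq1$. Summing over $1\leq i<k$, we see that $\E[g\cdot F_m\circ S]$ is within $2Ckp^2$ of $\E[g\cdot F_m\circ S^k]$. By (\ref{mix}) again, the latter is within $(e^{\psi(k)}-1)p$ of $pu_m$. Hence
\[
|u_{m+1}-(1-p)u_m|\leq p\delta.
\]
As $u_0=1$ and $(1-p)\delta+p\delta=\delta$, the claim follows by induction on $m$.
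\end{proof}

\begin{lemma}[Limit law for sums]\label{L_sums}
Let $f:\Omega\to[0,\infty)$ be $\gamma$-measurable with $L_f\in\cR_{1-\alpha}$, $\alpha\in(0,1]$. If $t_n\to\infty$ and $m_nL_f(t_n)/t_n\to\kappa\in(0,\infty)$, then
\[
f_{m_n}/t_n\overset{P}{\Longrightarrow}(\Gamma(2-\alpha)\kappa)^{1/\alpha}\,\cG_\alpha.
\]
\end{lemma}

\begin{proof}
From $1-e^{-y}=\int_0^\infty(y\wedge u)e^{-u}\,du$ we get, as $t\to\infty$,
\[
\E[1-e^{-f/t}]=\frac{L_f(t)}{t}\int_0^\infty\frac{L_f(ut)}{L_f(t)}\,e^{-u}\,du\sim\Gamma(2-\alpha)\frac{L_f(t)}{t}.
\]
Dominated convergence applies here because $L_f(ut)\leq(1\vee u)L_f(t)$. Fix $s>0$ and take $g:=1-e^{-sf/t_n}$. Its mean $p_n$ then satisfies $p_n\to0$ and $m_np_n\to\Gamma(2-\alpha)\kappa s^\alpha$. Letting first $n\to\infty$ and then $k\to\infty$ in lemma \ref{L_prod} gives
\[
\lim_{n\to\infty}\E[e^{-sf_{m_n}/t_n}]=\lim_{n\to\infty}(1-p_n)^{m_n}=e^{-\Gamma(2-\alpha)\kappa s^\alpha}.
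\]
This is the Laplace transform of the asserted limit.
\end{proof}

\begin{proof}[Proof of theorem \ref{T_main}]
(i) \emph{Excursions.} Almost every orbit visits both $A$ and $B$ infinitely often. It is in $Y_A$ exactly when it is about to cross to $A$, and in $Y_B$ exactly when it is about to cross to $B$. Crossings alternate, which proves the first assertion and shows that $\mu(Y_A)>0$.

Up to asymptotic equivalence, $c$ is determined by $a_B(c(t))\sim a(t)$. This relation is unaffected by rescaling $\mu$, so we may assume $\mu(Y_A)=1$. On $\Omega:=Y_A$ put
\[
P:=\mu|_\Omega,\qquad S:=T_Y^2=T_\Omega,\qquad\xi:=\varphi_Y,\qquad\eta:=\varphi_Y\circ T_Y,\qquad\tau:=\xi+\eta=\varphi_\Omega.
\]
Of the first $\tau$ points of an orbit starting in $\Omega$, those with indices $1,\dots,\xi$ lie in $A$, and the other $\eta$ lie in $B$. Thus $\bS_{\tau_m}(A)=\xi_m$ and $\bS_{\tau_m}(B)=\eta_m$, and (\ref{kac}) gives $\E[\xi]=\E[\eta]=\infty$. We have $L_\xi=L_A$, and $L_\eta=L_B$ since $T_Y$ preserves $\mu|_Y$. In particular $L_B(t)\to\infty$.

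For $\varepsilon\in(0,1)$,
\[
(1-\varepsilon)(\xi\wedge t)+(\eta\wedge\varepsilon t)\leq\tau\wedge t\leq(\xi\wedge t)+(\eta\wedge t).
\]
Integrating and using $L_B(\varepsilon t)\sim L_B(t)$, we obtain $L_\tau\sim L_A+L_B\in\cR_{1-\alpha}$. Also $a\in\cR_\alpha$ and $a_B^{-1}\in\cR_1$, so $c\in\cR_\alpha$.

\smallskip
(ii) \emph{Stopping after a fixed number of excursions.} Take $x>0$ with $\Pr[\cY_\alpha=x]=0$, and let $m=m_n:=\lfloor x\,a(n)\rfloor$. Then
\[
\frac{m\,L_\tau(n)}{n}\to\frac{x}{\Gamma(2-\alpha)\Gamma(1+\alpha)}\qquad\text{and}\qquad\frac{m\,L_\eta(c(n))}{c(n)}\to x.
\]
Lemma \ref{L_sums}, applied to $\tau$ with index $\alpha$ and to $\eta$ with index $1$, yields
\[
\frac{\tau_m}{n}\overset{P}{\Longrightarrow}\Bigl(\frac{x}{\cY_\alpha}\Bigr)^{1/\alpha}\qquad\text{and}\qquad\frac{\eta_m}{c(n)}\overset{P}{\Longrightarrow}x.
\]
By (\ref{kac}) and $S$-invariance of $P$, we have $\E|\bS_{\tau_m}(E)-\eta_m|\leq m\,\mu(E\triangle B)$. This is $o(c(n))$ because $L_\eta(c(n))\to\infty$. Therefore
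\[
P(\tau_m>n)\to\Pr[\cY_\alpha<x],\qquad\text{and}\qquad V_n:=\frac{\bS_{\tau_m}(E)}{c(n)}\to x\ \text{ in probability.}
\]

Let $R_n:=\bS_n(E)/c(n)$. Occupation times are nondecreasing in time, so $R_n\geq V_n$ on $\{\tau_m\leq n\}$ and $R_n\leq V_n$ on $\{\tau_m>n\}$. For $y<x<y'$ it follows that
\[
\varlimsup_{n\to\infty}P(R_n\leq y)\leq\Pr[\cY_\alpha<x]\leq\varliminf_{n\to\infty}P(R_n\leq y').
\]
The admissible $x$ are dense in $(0,\infty)$, and hence $R_n\overset{P}{\Longrightarrow}\cY_\alpha$.

\smallskip
(iii) \emph{Other initial distributions.} Let $H:\mathbb{R}\to\mathbb{R}$ be bounded and Lipschitz, and let $\Phi$ be a weak$^*$ cluster point of $(H\circ R_n)$ in $L_\infty(\mu)$. Composition with $T$ is weak$^*$ continuous, being dual to the transfer operator, and $|R_n\circ T-R_n|\leq1/c(n)\to0$. Hence $\Phi\circ T=\Phi$, so $\Phi$ is constant. Integration over $\Omega$ and (ii) show that the constant is $\E[H(\cY_\alpha)]$. By compactness the whole sequence converges weak$^*$ to this constant. That is, $\int H\circ R_n\,d\nu\to\E[H(\cY_\alpha)]$ for every probability $\nu\ll\mu$.
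\end{proof}

\section{Sums versus maxima, and divergence of the ratios}\label{S_as}

We turn to the pointwise results of \cite{ATZ}. Their original proofs use Darling-Kac sets and a law of the iterated logarithm. Here we observe that the renewal estimate and second moment argument of the independent case (Kesten \cite{Ke}, Erickson \cite{Er}) survive under (\ref{mix}) with the loss of constant factors.

\begin{theorem}[Sums versus maxima]\label{T_max}
Let $\gamma$ be c.f.-mixing for $S$, and let $f,g:\Omega\to[0,\infty)$ be $\gamma$-measurable with $\E[f]=\infty$ and $\E[g]>0$. Put $a_g(t):=t/L_g(t)$ and $a_g(0):=0$.

If $\E[a_g\circ f]=\infty$, then $\varlimsup f\circ S^n/g_n=\infty$ a.e. Otherwise $f\circ S^n/g_n\to0$ a.e. and $L_f=o(L_g)$. In particular, $L_g=O(L_f)$ forces the first case.
\end{theorem}

\begin{proof}
By (\ref{mix}), $S$ is ergodic on $\cF_\infty$, so $g_n\to\infty$ a.e. Hence, for $t>0$,
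\[
t\leq\sum_{n\geq0}1_{\{g_n<t\}}\,(g\wedge t)\circ S^n\leq2t\qquad\text{a.e.}
\]
Integrating and using (\ref{mix}) gives $C^{-1}a_g(t)\leq\sum_{n\geq0}P(g_n<t)\leq2Ca_g(t)$. The joint law of $(g_n,f\circ S^n)$ lies between $C^{-1}$ and $C$ times the product of its marginals. So for $K>0$,
\begin{equation}\label{renewal}
C^{-2}\,\E[a_g(f/K)]\leq\sum_{n\geq0}P(f\circ S^n>Kg_n)\leq2C^2\,\E[a_g(f/K)].
\end{equation}
Both $a_g$ and $L_g$ are nondecreasing, so finiteness of this expectation does not depend on $K$.

If it is finite, the Borel-Cantelli lemma gives $f\circ S^n/g_n\to0$ a.e. Moreover $L_g(t)\to\infty$ since $\E[f]=\infty$, and $(f\wedge t)/L_g(t)\leq a_g\circ f$. Dominated convergence gives $L_f=o(L_g)$.

If it is infinite, let $D_n:=\{f\circ S^n>Kg_n\}\in\cF_{n+1}$ and $Z_N:=\sum_{n\leq N}1_{D_n}$. For $j<k$ we have $D_k\subseteq S^{-(j+1)}D_{k-j-1}$, and so $P(D_j\cap D_k)\leq CP(D_j)P(D_{k-j-1})$. Thus
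\[
\E[Z_N^2]\leq\E[Z_N]+2C\,\E[Z_N]^2,\qquad\text{while }\E[Z_N]\to\infty.
\]
By the Paley-Zygmund inequality, $P(Z_N\geq\E[Z_N]/2)$ stays bounded away from $0$. Hence infinitely many $D_n$ occur with positive probability. The $S$-invariant function $\varlimsup f\circ S^n/g_n$ is therefore at least $K$ a.e., for every $K$.
\end{proof}

\begin{theorem}[Ratios of occupation times]\label{T_ratio}
Let $T$ be a c.e.m.p.t. of $(X,\mathcal{A},\mu)$ with $\mu(X)=\infty$, and write $Q_n:=\bS_n(A)/\bS_n(B)$.
\begin{enumerate}
\item[a)] Let $X=A\cup B\cup Y$ (disjoint), where $0<\mu(Y)<\infty$ and $Y$ dynamically separates $A$ and $B$. If $\varphi_Y$ is measurable w.r.t. a c.f.-mixing partition for $T_Y$, then $\varliminf Q_n=0$ a.e. or $\varlimsup Q_n=\infty$ a.e.
\end{enumerate}
Now take the setting of theorem \ref{T_main} without its assumptions of regular variation, and let $I:=\int_{Y_A}a_B\circ\varphi_Y\,d\mu$.
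\begin{enumerate}
\item[b)] If $I=\infty$, then $\varlimsup Q_n=\infty$ a.e. We have $I=\infty$ unless $L_A=o(L_B)$, and so in particular if $L_B=O(L_A)$.
\item[c)] Let $L_B\in\cR_{1-\beta}$ with $\beta\in(0,1)$. If $I<\infty$, then $Q_n\to0$ a.e. We have $I<\infty$ if $L_A\in\cR_{1-\alpha}$ with $\alpha>\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that neither $A$ nor $B$ is null. Both occupation times then diverge, so $\varliminf Q_n$ and $\varlimsup Q_n$ are $T$-invariant, and hence constant a.e.

a) Apply theorem \ref{T_max} to $T_Y$ with $f=g=\varphi_Y$, which is nonintegrable by (\ref{kac}). For every $K$, almost every orbit has infinitely many excursions from $Y$ lasting more than $K$ times the time already elapsed. Each lies entirely in $A$ or entirely in $B$. At its end, $Q_n\geq K$ or $Q_n\leq1/K$.

b) With the notation of section \ref{S_main}, apply theorem \ref{T_max} to $f=\xi$ and $g=\eta$. At time $n=\tau_m+\xi\circ S^m+1$ we have $Q_n\geq\xi\circ S^m/(\eta_m+1)$.

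c) Fix $\rho\in(\beta,1)$. Since $a_B\in\cR_\beta$, Potter's bound (theorem 1.5.6 of \cite{BGT}) gives $a_B(t/u)\leq\mathrm{const}\cdot u^{-\rho}a_B(t)$ for $t\geq1$ and $0<u\leq1$. Integrating (\ref{renewal}) over $K=u\in(0,1)$, we get
\[
\sum_{m\geq1}\E\Bigl[1\wedge\frac{\xi\circ S^m}{\eta_m}\Bigr]\leq2C^2\int_0^1\E[a_B(\xi/u)]\,du<\infty.
\]
So $\sum_m\xi\circ S^m/\eta_m<\infty$ a.e., and Kronecker's lemma gives $\xi_{m+1}/\eta_m\to0$ a.e. This quotient bounds $Q_n$ for $\tau_m\leq n<\tau_{m+1}$. Finally, $P(\xi>t)\leq L_A(t)/t$. If $L_A\in\cR_{1-\alpha}$, then $\xi$ has all moments of order less than $\alpha$, so $I<\infty$ when $\alpha>\beta$.
\end{proof}

\begin{remark}
For $\alpha=\beta$, part c) in \cite{ATZ} has an integrability condition involving a function $a_A^*$. In the arXiv version the letters $A$ and $B$ must be interchanged in that condition, since the statement would otherwise contradict b). So read, it implies $I<\infty$, because $a_B^*(t)\geq a_B(t)$ for large $t$.
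\end{remark}

\section{Application to maps with two indifferent fixed points}

Let $T$ satisfy (1)--(3), and take $A:=(0,z)$ and $B:=(z,1)$. Then $Y_A=(z,v_1(z))$ and $Y_B=(v_0(z),z)$ have finite measure. The following verifications are standard (compare \cite{T1}, \cite{T2}, \cite{ATZ}).

\medskip
\textbf{Mixing.} We use a classical fact (chapter 4 of \cite{A0}). Suppose an interval map has countably many full $\mathcal{C}^2$ branches, whose inverses $w$ satisfy $\sup_w\|w'\|_\infty<1$ and $\sup_w\|w''/w'\|_\infty<\infty$. Then the partition into branch domains is c.f.-mixing for the unique absolutely continuous invariant probability.

The inverse branches of $T_Y$ are $v_1\circ v_0^k:Y_B\to Y_A$ and $v_0\circ v_1^k:Y_A\to Y_B$, $k\geq0$, with return time $k+1$. They contract uniformly, since $T'\geq1$ and $\inf_YT'>1$. Let $M:=\max_i\|v_i''/v_i'\|_\infty$. The intervals $v_0^j(Y_B)$ are disjoint, so $\log(v_0^j)'$ oscillates by at most $M$ on $Y_B$. For $w=v_1\circ v_0^k$ this gives
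\[
\Bigl|\frac{w''}{w'}\Bigr|\leq M\sum_{j\geq0}(v_0^j)'\leq Me^M\sum_{j\geq0}\frac{\lambda(v_0^j(Y_B))}{\lambda(Y_B)}\leq\frac{Me^M}{\lambda(Y_B)}\qquad\text{on }Y_B.
\]
The other family is symmetric. By the chain rule the quoted fact applies to $T_Y^2$ on $Y_A$ and on $Y_B$. So the mixing hypothesis of theorem \ref{T_main} holds, also with $A$ and $B$ interchanged.

\medskip
\textbf{Tails.} The set $Y_A\cap\{\varphi_Y>k\}$ is the interval $(z,v_1(x_{k+1}))$, whose measure is asymptotic to $h(z)\theta^+x_{k+1}$. The same reasoning applies to $Y_B$. As $L_A$ and $L_B$ are unbounded, summation gives
\begin{equation}\label{tails}
L_A(n)\sim h(z)\,\theta^+\sum_{k<n}x_k,\qquad L_B(n)\sim h(z)\,\theta^-\sum_{k<n}y_k.
\end{equation}
Let $d:=z\wedge(1-z)$ and $G_i(x):=\int_x^d du/r_i(u)$. Since $x_{k-1}-x_k=r_0(x_k)$ and $r_0'(0)=0$, we have $r_0(u)/r_0(x_k)\to1$ uniformly for $u\in[x_k,x_{k-1}]$. Hence $G_0(x_k)-G_0(x_{k-1})\to1$. Arguing likewise at the other fixed point, we obtain
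\begin{equation}\label{abel}
G_0(x_k)\sim k\sim G_1(y_k).
\end{equation}

\begin{proof}[Proof of theorem \ref{T_cusp}]
We use the rules for integrating and inverting regularly varying functions (section 1.5 of \cite{BGT}). The function $G_0$ is regularly varying at $0^+$ of index $-p_0$. So (\ref{abel}) gives $(x_k)\in\cR_{-\alpha}$, and (\ref{tails}) gives $L_A\in\cR_{1-\alpha}$. In the same way $L_B\in\cR_0$. Theorem \ref{T_main} applies, and the factor $h(z)$ cancels from the relation $a_B(c(n))\sim a(n)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{T_cuspratio}]
The two neighbourhoods differ from $A$ and $B$ by sets of finite measure. By Hopf's ratio ergodic theorem we may replace them by $A$ and $B$.

a) The relations $L_A=o(L_B)$ and $L_B=o(L_A)$ cannot both hold. So theorem \ref{T_ratio} b) applies to $(A,B)$ or to $(B,A)$.

b) Choose $K$ with $r_0\leq Kr_1$ on $(0,d)$, so that $G_1\leq KG_0$, and take an integer $q>K$. By (\ref{abel}), for large $k$ we have $G_1(x_k)<G_1(y_{qk})$, that is, $y_{qk}<x_k$. Therefore
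\[
\sum_{k<n}y_k\leq q\sum_{k<n}y_{qk}=O\Bigl(\sum_{k<n}x_k\Bigr).
\]
Thus $L_B=O(L_A)$, and theorem \ref{T_ratio} b) applies. The second claim follows by symmetry.

c) As in the previous proof, $L_A\in\cR_{1-1/p_0}$ and $L_B\in\cR_{1-1/p_1}$. Apply theorem \ref{T_ratio} c).
\end{proof}

\end{document}
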